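# Amenability is coNP-hard in every Weisfeiler–Leman dimension above one, and recognizing Tinhofer and Godsil graphs is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arvind, Köbler, Rattan and Verbitsky showed that the graphs identified by color refinement can be recognized in quasilinear time. They also showed that the larger classes of Godsil and Tinhofer graphs are P-hard to recognize. We prove that recognizing the graphs identified by the $k$-dimensional Weisfeiler–Leman algorithm is coNP-hard for every fixed $k\ge2$. It is even NP-hard to distinguish $N$-vertex graphs of Weisfeiler–Leman dimension at most 2 from those of dimension above $N^{1/2-\varepsilon}$. We also strengthen P-hardness to coNP-completeness for both Godsil and Tinhofer graphs.

## 1. Introduction

Graphs are finite, simple and, as in [1], vertex-colored. Isomorphisms preserve colors. Write $G\equiv_k H$ if the $k$-dimensional Weisfeiler–Leman algorithm does not distinguish $G$ from $H$. The case $k=1$ is color refinement. Call $G$ *$k$-amenable* if $G\equiv_kH$ implies $G\cong H$, and let $\dim G$ be the least such $k$.

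A partition of $V(G)$ into monochromatic cells is *equitable* if, for any cells $X,Y$, all vertices of $X$ have equally many neighbors in $Y$. For $F\subseteq V(G)$, let $\mathcal P_F$ be the coarsest equitable partition in which the vertices of $F$ are singletons. Let $\mathrm{Aut}_F$ be the pointwise stabilizer of $F$ in $\mathrm{Aut}(G)$. The graph $G$ is

- *refinable* if $\mathcal P_\emptyset$ is the orbit partition of $\mathrm{Aut}(G)$;
- *Tinhofer* if $\mathcal P_F$ is the orbit partition of $\mathrm{Aut}_F$ for every $F$;
- *Godsil* if every equitable partition is the orbit partition of a subgroup of $\mathrm{Aut}(G)$;
- *compact* if its polytope of fractional automorphisms is integral.

By [1], $G$ is Tinhofer exactly when Tinhofer's algorithm (individualization and refinement without backtracking) correctly tests $G$ against every graph, whatever choices it makes.

### Best previous results

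Arvind, Köbler, Rattan and Verbitsky [1] recognize 1-amenable graphs in time $O((|V|+|E|)\log|V|)$. Kiefer, Schweitzer and Selman [2] obtained a similar result independently. The paper [1] also proves

$$\text{1-amenable}\subset\text{compact}\subset\text{Godsil}\subset\text{Tinhofer}\subset\text{refinable},$$

and that each of these classes is P-hard to recognize. The strongest later results known to us are the following.

- Fuhlbrück, Köbler and Verbitsky [3] decide 2-amenability in polynomial time for color classes of size at most 4.
- Lichter, Raßmann and Schweitzer [4] extend this to every fixed $k$, for color classes of size at most 5 and for bounded abelian color classes. They prove P-hardness for each fixed $k$, and NP-hardness when $k$ is part of the input. They leave open whether the general problem for fixed $k\ge2$ is in P.
- Bhattacharjee, Panse and Sarma [5] introduce a hierarchy between Tinhofer and refinable graphs and prove P-hardness at each level.

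Thus P-hardness was the best lower bound for $k$-amenability with $k$ fixed, for Tinhofer graphs, and for Godsil graphs.

### New results

**Theorem 1.**

(a) For every fixed $k\ge2$, deciding $k$-amenability is coNP-hard. It is coNP-complete on graphs whose color classes have size at most a certain constant, which does not depend on $k$.

(b) For every $0<\varepsilon<1/2$, it is NP-hard to distinguish $N$-vertex graphs with $\dim G>N^{1/2-\varepsilon}$ from those with $\dim G\le2$.

**Theorem 2.** Recognizing Tinhofer graphs is coNP-complete. Hardness holds even for refinable graphs with color classes of size at most 8.

**Theorem 3.** Recognizing Godsil graphs is coNP-complete. Hardness holds even for Tinhofer graphs.

Without the bounds on color classes, all the hardness statements also hold for uncolored graphs.

Theorem 1 completes the recognition theorem of [1] to a dichotomy: if P ≠ NP, then $k$-amenability is in P exactly for $k=1$. A graph is 2-amenable exactly when its coherent closure is separable [3], so deciding separability of coherent configurations is also coNP-hard.

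Recognizing refinable graphs reduces to graph isomorphism [1], so coNP-hardness is not expected for that class. We do not determine the complexity of recognizing compact graphs.

## 2. Preliminaries

We use three published facts.

**(F1)** [6, 7] The following are equivalent:

- $G\equiv_kH$;
- $G$ and $H$ satisfy the same sentences of counting logic with $k+1$ variables;
- Duplicator wins the bijective game with $k+1$ pebble pairs.

In a round of this game, Spoiler lifts a pebble pair, Duplicator chooses a bijection $f:V(G)\to V(H)$, and Spoiler places the pair on some $(v,f(v))$. Duplicator wins if the pebbles always define a partial isomorphism.

**(F2)** [8] Isomorphism of graphs with bounded color classes is in P.

**(F3)** [9] *Positive 1-in-3-SAT* is NP-complete. An instance $\varphi$ is a nonempty family of 3-element subsets, called clauses, of $\{1,\dots,n\}$. It is satisfiable if some 0/1 assignment has exactly one 1 in each clause. We write $|\varphi|$ for $n$ plus the number of clauses.

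**Arrows.** Let $X,Y$ be color classes, possibly equal, and let $f:X\to Y$. *Adding an arrow for $f$* means adding two copies $X',X''$ of $X$, each with a new color, and the edges $xx'$, $x'x''$ and $x''f(x)$ for all $x\in X$.

**Removing colors.** None of our graphs has an isolated vertex. The next lemma therefore transfers every hardness result to uncolored graphs, turning $N$ vertices into at most $2N+3$.

**Lemma 4.** Let $G$ have no isolated vertices, and let $X_1,\dots,X_r$ be its color classes. Form an uncolored graph $G^+$ by adding a path $w_0\dots w_r$, a vertex $h$ adjacent to all $w_i$, a leaf adjacent to $h$, and all edges between $w_i$ and $X_i$ for $i\ge1$. Then $\dim G^+=\dim G$. Moreover, $G^+$ is refinable, Tinhofer or Godsil exactly when $G$ is.

*Proof.* The leaf is the only vertex of degree 1, and $h$ is its neighbor. The vertex $w_0$ is the only neighbor of $h$ of degree 2. The remaining $w_i$ are found successively along the path. So every new vertex is defined by a two-variable counting formula and is a singleton in every equitable partition. Consequently $G$ and $G^+$ have the same automorphisms and equitable partitions, apart from these singletons. This proves the second assertion.

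By the same definability, every graph $\equiv_k$-equivalent to $G^+$ has the form $H^+$, and $G^+\cong H^+$ if and only if $G\cong H$. If $G\equiv_kH$, extending Duplicator's bijections to the new vertices gives $G^+\equiv_kH^+$. The converse follows by translating sentences about $G$ into sentences about $G^+$. ∎

**Membership in coNP.** For fixed $k$ and bounded color classes, a graph $H$ with $H\equiv_kG$ and $H\not\cong G$ is a checkable certificate by (F2). This was noted in [3, 4].

Tinhofer's algorithm never accepts a non-isomorphic pair. So $G$ is not Tinhofer exactly when some run on $(G,G)$ rejects, and such a run is a certificate.

Finally, $G$ is Godsil exactly when, for every equitable partition $\mathcal P$, the graph $G_{\mathcal P}$ recolored by $\mathcal P$ is Tinhofer. Indeed, if $G$ is Godsil, then $G_{\mathcal P}$ is Godsil and hence Tinhofer. Conversely, if $G_{\mathcal P}$ is Tinhofer, then $\mathcal P$ is the orbit partition of $\mathrm{Aut}(G_{\mathcal P})$. Thus $\mathcal P$ and a rejecting run on two copies of $G_{\mathcal P}$ certify that $G$ is not Godsil.

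It remains to prove hardness.

## 3. Proof of Theorem 1

A Cai–Fürer–Immerman graph [6] hides one parity bit from the Weisfeiler–Leman algorithm. We couple many such graphs through a Heisenberg-type group, so that the hidden bits must satisfy prescribed quadratic equations.

The underlying principle, that central extensions give cup-product obstructions, is classical. Kuperberg and Samperton [10] proved hardness of a related non-abelian existence problem in topology. No result from either source is needed below.

### 3.1 Quadratic equations

Let $\varphi$ be an instance of positive 1-in-3-SAT. Over $\mathbb F_2$, in variables $\xi_0,\dots,\xi_n$, take the forms

- $\xi_i\xi_i+\xi_i\xi_0$, for $1\le i\le n$;
- $\xi_0\xi_0+\xi_r\xi_r+\xi_s\xi_s+\xi_t\xi_t$ and $\xi_r\xi_s$, for each clause $\{r<s<t\}$.

Write them as $Q_j(\xi)=\sum_{(i,l)\in I_j}\xi_i\xi_l$ for $j\in J$. Here $|I_j|\le4$, and every pair $(i,i)$ occurs in some $I_j$.

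A common zero with $\xi_0=0$ is the zero vector. The common zeros with $\xi_0=1$ are the satisfying assignments. Hence the forms have a nonzero common zero exactly when $\varphi$ is satisfiable.

### 3.2 A group and its checks

Fix $d,m\ge2$. Let $X$ be the grid graph on $[m]^d$. Let $Y$ be the grid graph on $[m]^{2d}$, together with its unit squares. A 0-, 1- or 2-*chain* is an $\mathbb F_2$-combination of vertices, edges or squares, and $\partial$ is the boundary map.

A 0-chain of $X$ is a boundary exactly when it has even weight. Every 1-chain of $Y$ with zero boundary is a boundary, because the unit squares generate the cycle space of a grid.

If $\sigma,\rho$ are vertices or edges of $X$, then $\sigma\times\rho$ is a vertex, edge or square of $Y$. Extend this product bilinearly. For tuples $a=(a^0,\dots,a^n)$ and $b=(b^0,\dots,b^n)$ of chains of $X$, put

$$[a,b]=\Big(\sum_{(i,l)\in I_j}a^i\times b^l\Big)_{j\in J}.$$

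This bracket is bilinear and satisfies $\partial[a,b]=[\partial a,b]+[a,\partial b]$.

Let $\mathcal H$ consist of the pairs $g=(a,c)$, where $a=(a^i)_{0\le i\le n}$ is a tuple of 1-chains of $X$ and $c=(c^j)_{j\in J}$ is a tuple of 2-chains of $Y$. By bilinearity, $\mathcal H$ is a group under

$$(a,c)(a',c')=(a+a',\;c+c'+[a,a']).$$

Define

$$\alpha(g)=\partial a,\qquad \mu(g)=\partial c+[a,\partial a].$$

Direct expansion gives, for $g'=(a',c')$,

$$\partial\mu(g)=[\alpha(g),\alpha(g)],\tag{1}$$

$$\alpha(gg')=\alpha(g)+\alpha(g'),\qquad \mu(gg')=\mu(g)+\mu(g')+[\alpha(g),a']+[a',\alpha(g)].\tag{2}$$

The *coordinates* of $g$ are the bits $a^i_e$ and $c^j_s$. A set $p$ of coordinates is *closed* if, whenever it contains $c^j_{e\times f}$ for edges $e,f$ of $X$, it also contains $a^i_e$ and $a^l_f$ for all $(i,l)\in I_j$. For closed $p$, the multiplication formula defines a group $\mathcal H_p$ on $\mathbb F_2^p$. Restriction to a closed subset is a homomorphism.

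The *checks* are the bits $\alpha^i_u$, for vertices $u$ of $X$, and $\mu^j_h$, for edges $h$ of $Y$. The *support* of $\alpha^i_u$ is $\{a^i_e:e\ni u\}$. The support of $\mu^j_h$ is the closure of $\{c^j_s:s\supset h\}$.

Every edge $h$ of $Y$ has one of two forms.

- If $h=e\times v$, the support of $\mu^j_h$ contains $a^i_e$ and the support of $\alpha^l_v$, for all $(i,l)\in I_j$. The bracket terms in (2) contribute $\sum_{I_j}(a')^i_e\,\alpha^l_v(g)$ to this check.
- If $h=u\times f$, the support of $\mu^j_h$ contains $a^l_f$ and the support of $\alpha^i_u$, for all $(i,l)\in I_j$. The bracket terms contribute $\sum_{I_j}\alpha^i_u(g)\,(a')^l_f$.

In particular, each check depends only on the coordinates in its support.

For closed $p$ and $g\in\mathcal H_p$, let $\sigma_p(g)$ list the values of all checks supported in $p$. By (2) and the two cases above,

$$\sigma_p(gg')=\sigma_p(g')\iff\sigma_p(g)=0.$$

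Indeed, either side makes all $\alpha$-checks of $g$ supported in $p$ vanish, and then the relevant bracket terms vanish too. It follows that $\Gamma_p=\sigma_p^{-1}(0)$ is a subgroup. The nonempty fibers of $\sigma_p$ are exactly its cosets $\Gamma_pg$.

### 3.3 The graphs

For $j\in J$ and $u,v\in V(X)$, the *star* $S(j,u,v)$ is the closure of $\{c^j_s:(u,v)\in s\}$. It has at most $4\binom{2d}2+16d$ coordinates. It contains the supports of $\mu^j_h$ for $h\ni(u,v)$, and of $\alpha^i_u$ and $\alpha^l_v$ for $(i,l)\in I_j$.

A *patch* is a nonempty closed subset of a star. The closure of each coordinate is a patch, and so is the support of each check.

A *twist* $\tau=(\alpha,\mu)$ assigns a bit to every check. For a patch $p$, let $T_p(\tau)$ be the set of $g\in\mathcal H_p$ for which $\sigma_p(g)$ agrees with $\tau$. Call $\tau$ *admissible* if every $T_p(\tau)$ is nonempty.

For admissible $\tau$, the graph $G(\tau)$ has a color class $T_p(\tau)$ for each patch $p$. It also has arrows for

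- the maps $t\mapsto\gamma t$ on $T_p(\tau)$, for all $\gamma\in\Gamma_p$;
- the restriction maps $T_p(\tau)\to T_q(\tau)$, for all patches $q\subsetneq p$.

The colors are named by $p$, $(p,\gamma)$ and $(p,q)$, with two colors per arrow, independently of $\tau$.

The reduction outputs $G(0)$. For fixed $d$, this graph has bounded color classes and $O(|\varphi|m^{2d})$ vertices. It can be constructed in time polynomial in $|\varphi|$ and $m$.

**Lemma 5.** If $H\equiv_2G(0)$, then $H\cong G(\tau)$ for some admissible $\tau$.

*Proof.* The relation $f(x)=y$ encoded by an arrow is expressible with three variables, by reusing variables along its path. Equations between compositions of such maps are therefore expressible with three variables too.

Let $B_p$ be the class of color $p$ in $H$. By (F1), $H$ inherits the following properties from $G(0)$.

1. It consists of the classes $B_p$ and of arrows for maps $t\mapsto\gamma t$ on $B_p$ and $t\mapsto t|_q$ from $B_p$ to $B_q$.
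2. The first maps form a free transitive action of $\Gamma_p$ on $B_p$.
3. We have $(t|_q)|_r=t|_r$ and $(\gamma t)|_q=\gamma|_q\,t|_q$.

We construct $\Gamma_p$-equivariant maps $\phi_p:B_p\to\mathcal H_p$ that commute with restriction. By property 2, an equivariant map can be prescribed arbitrarily at one point, and that value determines it.

For $p=\{a^i_e\}$, choose any equivariant map.

Next let $p$ be the closure of $c^j_s$, and fix $t_0\in B_p$. Give $\phi_p(t_0)$ the $c$-coordinate 0. For each $a$-coordinate $\kappa\in p$, give it the value $\phi_{\{\kappa\}}(t_0|_{\{\kappa\}})$. Extend equivariantly. The resulting map commutes with restriction to each such $\{\kappa\}$, since it does so at $t_0$ and all maps are equivariant.

For general $p$ and $\kappa\in p$, let $\bar\kappa$ be the closure of $\kappa$. Define the $\kappa$-coordinate of $\phi_p(t)$ to be that of $\phi_{\bar\kappa}(t|_{\bar\kappa})$. These maps commute with restriction by property 3. They are equivariant because this can be checked on each $\bar\kappa$.

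Thus $\phi_p$ is a bijection onto a coset of $\Gamma_p$, on which every check supported in $p$ is constant. This constant does not depend on $p$, since it can be read on the support of the check, which is itself a patch. The constants define an admissible $\tau$, and the maps $\phi_p$ extend to an isomorphism $H\to G(\tau)$. ∎

Define the *parity vector* $\xi(\tau)$ by $\xi_i(\tau)=\sum_u\alpha^i_u$.

**Lemma 6.** If $\tau$ is admissible, then $\xi(\tau)$ is a common zero of the $Q_j$. Moreover, $G(\tau)\cong G(0)$ exactly when $\xi(\tau)=0$.

*Proof.* The component of (1) at $j$ and $(u,v)$ involves only checks supported in $S(j,u,v)$. By admissibility, some element of $\mathcal H$ agrees with $\tau$ on these checks. Hence $\tau$ itself satisfies $\partial\mu=[\alpha,\alpha]$. Sum the $j$-th component over all vertices of $Y$. The left side gives 0 and the right side gives $Q_j(\xi(\tau))$.

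Suppose $\xi(\tau)=0$. Then $\alpha=\partial a$ for some $a$. Since $\partial(\mu+[a,\alpha])=0$, there is $c$ with $\partial c=\mu+[a,\alpha]$. The checks of $g=(a,c)$ are then given by $\tau$. Right multiplication by $g|_p$ maps $\Gamma_p$ onto $T_p(\tau)$ and commutes with all arrow maps. So $G(0)\cong G(\tau)$.

Conversely, an isomorphism $G(0)\to G(\tau)$ sends the identity elements of the groups $\Gamma_p$ to a family compatible with restriction. This family comes from a single $(a,c)\in\mathcal H$. Then $\alpha=\partial a$, so $\xi(\tau)=0$. ∎

The next proof moves a twist away from the pebbles, as in [6, 11].

**Lemma 7.** Let $\xi$ be a common zero of the $Q_j$, and suppose that $2d(4d+2)(k+1)<m^{d-1}$. Then some admissible $\tau$ satisfies $\xi(\tau)=\xi$ and $G(\tau)\equiv_kG(0)$.

*Proof.* Join each ordered pair of vertices of $X$ by the path that corrects coordinates $1,\dots,d$ in order. A vertex lies on at most $dm^{d+1}$ of these $m^{2d}$ paths. So if $|S|<m^{d-1}/(2d)$, more than half of the pairs are connected in $X-S$. Hence $X-S$ has a component $K(S)$ with more than $m^d/2$ vertices. For such sets, $S\subseteq S'$ implies $K(S')\subseteq K(S)$.

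The *footprint* $F(p)$ of a patch is the set of endpoints of the edges $e$ for which some $a^i_e$ belongs to $p$. It has at most $4d+2$ vertices. So $K(S)$ is defined whenever $S$ is a union of at most $k+1$ footprints.

Fix $w_0\in V(X)$, and define $\tau$ by $\alpha^i=\xi_iw_0$ and $\mu=0$. For a 1-chain $b$ of $X$, put $g_b=((\xi_ib)_i,0)$. Then

$$\alpha^i(g_b)=\xi_i\,\partial b,\qquad \mu^j(g_b)=Q_j(\xi)\,(b\times\partial b)=0.$$

Suppose $\partial b=w_0+w$ and $w\notin F(p)$. No check $\alpha^i_w$ is supported in $p$, so $g_b|_p\in T_p(\tau)$. Such $w$ and $b$ exist for every $p$, so $\tau$ is admissible.

Every vertex of $G(0)$ is an element of some $\Gamma_p$ or an arrow copy of one. Call $p$ its patch. For $b,w,p$ as above, right multiplication by $g_b|_p$ gives a color-preserving bijection $R_b$ between the vertices with patch $p$ in $G(0)$ and in $G(\tau)$.

Let $S$ denote the union of the footprints of the currently pebbled patches. Duplicator maintains $b$ and $w\in K(S)$ such that $\partial b=w_0+w$ and every pebbled pair has the form $(t,R_b(t))$. Such a position is a partial isomorphism, because right multiplication is injective and commutes with all arrow maps. Initially take $b=0$ and $w=w_0$.

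Lifting a pebble pair preserves the invariant. Now, for each patch $p$, choose

$$w_p\in K(S\cup F(p))\subseteq K(S),$$

and obtain $b_p$ by adding to $b$ a path from $w$ to $w_p$ in $X-S$. Duplicator plays the bijection that equals $R_{b_p}$ on the vertices with patch $p$.

The added path avoids $S$, so $g_{b_p}$ and $g_b$ agree on all pebbled patches. If Spoiler chooses a vertex with patch $p$, the invariant therefore holds with $b_p$ and $w_p$. By (F1), $G(\tau)\equiv_kG(0)$. ∎

### 3.4 Completing the proof

If $\varphi$ is unsatisfiable, Lemmas 5 and 6 give $\dim G(0)\le2$. If $\varphi$ is satisfiable, Lemmas 6 and 7 give

$$\dim G(0)\ \ge\ \frac{m^{d-1}}{2d(4d+2)}-1.\tag{3}$$

For (a), take $d=2$ and $m=40(k+1)+1$. The right side of (3) exceeds $k$. Stars have at most 56 coordinates, so color classes have size at most $2^{56}$. We have not optimized this constant.

For (b), choose $d$ with $(2d+1)(1/2-\varepsilon)<d-1$. Let $m$ be the larger of $|\varphi|$ and a sufficiently large constant. Then $N=O(m^{2d+1})$, so the right side of (3) exceeds $(2N+3)^{1/2-\varepsilon}$. By Lemma 4, this also covers uncolored graphs. ∎

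## 4. Proof of Theorem 2

### 4.1 Graphs from subspaces

We use a form of the parity gadgets of [6]. Let $V$ be a vector space over $\mathbb F_2$. Take a set of *nodes* $\nu$, each with a subspace $U_\nu\le V$. Some pairs of nodes $\nu,\nu'$ are joined by a single *link*, labeled by a nonzero vector of $U_\nu\cap U_{\nu'}$. Assume that the labels at each node $\nu$ span $U_\nu$.

The associated graph has the dual space $U_\nu^*$ as a color class for each node $\nu$. For a link with label $v$, join $\lambda\in U_\nu^*$ to $\lambda'\in U_{\nu'}^*$ when $\lambda(v)=\lambda'(v)$. The group $V^*$ acts by translations, transitively on each class. So the graph is refinable.

Given a vertex set $F$, let $I$ be the set of nodes whose classes meet $F$, and put $W=\sum_{\nu\in I}U_\nu$. Let $(K_\nu)$ be the least family of subspaces $K_\nu\le U_\nu$ such that

- $K_\nu=U_\nu$ for $\nu\in I$;
- $v\in K_\nu\iff v\in K_{\nu'}$ for each link $\nu\nu'$ with label $v$.

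The family $(U_\nu\cap W)$ satisfies these conditions, so $K_\nu\le U_\nu\cap W$.

**Lemma 8.** Two vertices of $U_\nu^*$ lie in the same cell of $\mathcal P_F$ exactly when they agree on $K_\nu$. If $K_\nu=U_\nu\cap W$ for all $\nu$, then $\mathcal P_F$ is the orbit partition of $\mathrm{Aut}_F$.

*Proof.* The stated partition makes the vertices of $F$ singletons, and it is equitable. Indeed, if the label of a link lies in both subspaces $K_\nu,K_{\nu'}$, any two cells at its ends are completely joined or not joined at all. Otherwise, each vertex is adjacent to half of each cell at the other end.

Conversely, let $K'_\nu$ consist of the vectors whose evaluation is constant on each cell of $\mathcal P_F$ in $U_\nu^*$. Equitability gives the link condition for $(K'_\nu)$. For $\nu\in I$, the neighborhood of a singleton in $U^*_\nu$ is a union of cells. So the label of each link $\nu\nu'$ lies in $K'_{\nu'}$, and hence in $K'_\nu$. Thus $K'_\nu=U_\nu$ for $\nu\in I$. Minimality gives $K_\nu\le K'_\nu$ for all $\nu$, proving the first claim.

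The translations vanishing on $W$ fix $F$. Their orbits in $U_\nu^*$ are given by agreement on $U_\nu\cap W$. These orbits refine the orbits of $\mathrm{Aut}_F$, which in turn refine $\mathcal P_F$. The second claim follows. ∎

### 4.2 The reduction

Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_n$ and $m\ge2$ clauses. Put $V=A\oplus B$, where $A$ has basis $e_1,\dots,e_m$ and $B$ has basis $z,r_1,\dots,r_n$. Set

$$s_j=e_1+\dots+e_j,\qquad r(x_i)=r_i,\qquad r(\neg x_i)=r_i+z.$$

Call the vectors $e_j,s_j,z,r_i,r_i+z$ *points*. The nodes are as follows.

| Node | Subspace |
|---|---|
| hub of a point $v\in A$ | $\langle v,z\rangle$ |
| hub of a point $v\in B$ | $\langle v\rangle$ |
| variable node $i$ | $\langle r_i,z\rangle$ |
| occurrence of a literal $\ell$ in clause $j$ | $\langle e_j,r(\ell)\rangle$ |
| sum node $j$, for $2\le j\le m$ | $\langle s_{j-1},e_j,z\rangle$ |
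| special node $\omega$ | $\langle s_m,z\rangle$ |

For each node $\nu\ne\omega$ and each point $v\in U_\nu$, link $\nu$ to the hub of $v$ with label $v$, unless $\nu$ is that hub. Link $\omega$ to the hub of $z$ with label $z$, and to sum node $m$ with label $s_m+z$.

The assumptions of §4.1 hold, and all color classes have size at most 8.

**Lemma 9.** For every $F$ and every $\nu\ne\omega$, we have $K_\nu=U_\nu\cap W$. The same holds for $\omega$ unless

$$s_m\in W\quad\text{and}\quad z\notin W.\tag{4}$$

If (4) holds, then $K_\omega=0$.

*Proof.* Call a point *known* if it lies in $K_\nu$ for its hub $\nu$. All points of $U_\nu$ with $\nu\in I$ are known. For $\nu\ne\omega$ this is immediate. If $\omega\in I$, then $z$ is known, and sum node $m$ receives both $z$ and $s_m+z$, so $s_m$ is known.

Each $U_\nu$ is the direct sum of $U_\nu\cap A$ and $U_\nu\cap B$, and all nonzero vectors of these two summands are points. Hence $W=(W\cap A)\oplus(W\cap B)$, the space $W$ is spanned by known points, and $U_\nu\cap W$ is spanned by the points it contains.

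We claim that every point in $W$ is known. Represent the points as the edges of an auxiliary graph with two components.

- The first is a fan on $\{0,\dots,m\}$, with $e_j=\{j-1,j\}$ and $s_j=\{0,j\}$.
- The second consists of $n$ triangles with edges $z,r_i,r_i+z$, sharing the edge $z$.

This graph is chordal, and the minimal linear dependencies among points are its cycles. Each triangle lies in the subspace of a sum node or a variable node. So no triangle has exactly one unknown edge.

If the claim fails, some cycle has exactly one unknown edge. Take a shortest such cycle and split it along a chord. Whether or not the chord is known, one of the two shorter cycles has exactly one unknown edge. This contradiction proves the claim, and with it the assertion for $\nu\ne\omega$.

If $\omega\in I$, the remaining assertion is immediate. Otherwise $K_\omega$ is spanned by those of $z$ and $s_m+z$ that lie in $W$. This span equals $U_\omega\cap W$ except in case (4), where it is zero. ∎

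Some $F$ satisfies (4) exactly when $\varphi$ is satisfiable. Indeed, if $z\notin W$, then $I$ contains only occurrence nodes and hubs of vectors $r(\ell)$, and it involves no complementary literals. The condition $s_m\in W$ then forces $I$ to contain an occurrence node for every clause. Conversely, given a satisfying assignment, choose one true literal in each clause and put one vertex from each corresponding occurrence node into $F$.

If $\varphi$ is unsatisfiable, the graph is therefore Tinhofer by Lemmas 8 and 9.

If $\varphi$ is satisfiable, take $F$ satisfying (4). Then $U_\omega^*$ is a single cell of $\mathcal P_F$. We show that it is not an orbit of $\mathrm{Aut}_F$.

Each link induces two disjoint complete bipartite graphs. So an automorphism $\pi\in\mathrm{Aut}_F$ changes evaluation at the label by a constant, and this constant is the same at both ends of the link. Through the hub of $z$, it changes evaluation at $z$ by the same constant $\delta$ at sum node $m$ and at $\omega$.

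At sum node $m$, the map $\pi$ preserves evaluation at $s_m$, by Lemmas 8 and 9. It therefore changes evaluation at $s_m+z$ by $\delta$ there, and hence also at $\omega$. So $\pi$ preserves evaluation at $s_m$ on $U_\omega^*$. Thus $U_\omega^*$ is not an orbit, and the graph is not Tinhofer. ∎

## 5. Proof of Theorem 3

### 5.1 A linear system

Let $\varphi$ be an instance of positive 1-in-3-SAT. Consider real unknowns $x,y_i,\bar y_i,u_i$ with equations

$$y_i+\bar y_i=x,\qquad y_i-\bar y_i=u_i,\qquad y_r+y_s+y_t=x\ \text{ for each clause }\{r,s,t\}.$$

Pair $y_i$ with $\bar y_i$. Pair each of $x,u_1,\dots,u_n$ with a new unknown required to be zero. Add further pairs $(x',x'')$, with equations $x'=x$ and $x''=0$, until there are $q-1$ pairs, where $q=O(n)$ is a power of two.

Call this homogeneous system $E$. Its coefficients lie in $\{0,\pm1\}$, and it has two properties.

**(E1)** If $\varphi$ is satisfiable, $E$ has a $\{0,\pm1\}$-solution with exactly one nonzero entry in each pair.

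To see this, take $x=1$ and let $y$ be a satisfying assignment.

**(E2)** If $\varphi$ is unsatisfiable, $E$ has no nonzero $\{0,\pm1\}$-solution.

Indeed, $x=0$ gives $u_i=2y_i$, which forces every entry to vanish. Otherwise we may assume $x=1$. Then all $y_i$ lie in $\{0,1\}$, and $y$ satisfies $\varphi$.

### 5.2 A group encoding the system

Let $K=\mathbb F_q^\times\times\mathbb Z_2$. We write this abelian group additively, with identity $0$ and involution $\omega$. Index the unknowns of $E$ by $K$ so that the pairs are $\{\lambda,\lambda+\omega\}$.

We use two copies of the dual of the double-error-correcting BCH code. Let $M$ be the space of functions $v:K\to\mathbb F_2$ of the form

$$v(t,\epsilon)=\mathrm{Tr}(a_\epsilon t+b_\epsilon t^3),\qquad a_0,b_0,a_1,b_1\in\mathbb F_q.$$

Then $|M|\le q^4$, and $K$ acts on $M$ by $(\kappa\cdot v)(\iota)=v(\iota+\kappa)$. Define characters $\chi_\iota(v)=(-1)^{v(\iota)}$, and let $Z=\{\chi_\iota:\iota\in K\}$.

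**(Z)** No product of one, two, three or four characters $\chi_\iota$ with distinct indices is trivial.

Otherwise, between one and four distinct nonzero field elements would satisfy $\sum t_i=\sum t_i^3=0$. The first equation excludes one or two elements. For three or four elements, it gives $\sum t_i^3=(t_1+t_2)(t_1+t_3)(t_2+t_3)\ne0$. This proves (Z). In particular, $|M|\ge16$.

Let $\Gamma=M\rtimes K$, with multiplication

$$(v,\kappa)(v',\kappa')=(v+\kappa\cdot v',\ \kappa+\kappa').$$

Call the sets $M\times\{\kappa\}$ *layers*. On each layer, a real function on $\Gamma$ has a Fourier expansion in the characters of $M$.

The following subsets of $\Gamma$ are called *tests*:

- $(\ker\chi)\times\{0\}$, for every character $\chi\notin Z$, including the trivial one;
- $T_e=\{(v,\lambda):\chi_0(v)=e_\lambda\}$, for every equation $\sum_\lambda e_\lambda\psi(\lambda)=0$ of $E$.

Put $(B_Tf)(g)=\sum_{t\in T}f(gt)$. Let $\mathcal K$ be the space of real functions $f$ with $B_Tf=0$ for every test $T$.

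**Lemma 10.** The space $\mathcal K$ consists exactly of the functions

$$f(v,\kappa)=\sum_{\iota\in K}\psi_\iota(\iota+\kappa)\,\chi_\iota(v)\tag{5}$$

in which every $\psi_\iota$ is a real solution of $E$. It contains no function $1_{\{g\}}-1_{\{g'\}}$ with $g\ne g'$.

*Proof.* A function on $M$ sums to zero on every coset of $\ker\chi$ exactly when its Fourier coefficients at $\chi$ and at the trivial character vanish. Since $K$ permutes $Z$, the first family of tests says that the Fourier support on every layer lies in $Z$. Equivalently, $f$ has the form (5) for some vectors $\psi_\iota\in\mathbb R^K$.

For such $f$,

$$(B_{T_e}f)(v,\kappa)=\sum_{\lambda,\iota}\psi_\iota(\iota+\kappa+\lambda)\,\chi_\iota(v)\sum_{v':\,\chi_0(v')=e_\lambda}\chi_{\iota+\kappa}(v').$$

The inner sum is $e_\lambda|M|/2$ if $\iota+\kappa=0$, and zero otherwise. Therefore

$$(B_{T_e}f)(v,\kappa)=\frac{|M|}2\,\chi_{-\kappa}(v)\sum_\lambda e_\lambda\psi_{-\kappa}(\lambda).$$

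This proves the first assertion.

Suppose $1_{\{g\}}-1_{\{g'\}}\in\mathcal K$. Its sum on each layer is zero, so $g=(v,\kappa)$ and $g'=(v',\kappa)$ lie in the same layer. All characters with $\chi(v)\ne\chi(v')$ then belong to $Z$. They form a coset of a subgroup of order $|M|/2\ge4$. So four distinct ones have trivial product, contrary to (Z). ∎

### 5.3 The graph

Take color classes $C$, $D$, and $D_T$ for each test $T$, all copies of $\Gamma$.

- On $D$, add an arrow for $g\mapsto gs$ for every $s\in\Gamma$.
- Join $D_T$ to $D$ by the identity matching.
- Join $g\in D_T$ to $gt\in C$ for every $t\in T$.

The resulting graph $G$ can be constructed in polynomial time. The group $\Gamma$ acts on it by left multiplication.

Every automorphism commutes with all right multiplications on $D$, so outside $C$ it agrees with an element of $\Gamma$. By Lemma 10, distinct vertices of $C$ have distinct neighborhoods. Hence $\mathrm{Aut}(G)=\Gamma$.

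Let $\mathcal P$ be an equitable partition. A perfect matching between two color classes maps cells onto cells. So the partition of $D$ is invariant under all right multiplications, and its cells are the cosets $\Delta g$ of a subgroup $\Delta\le\Gamma$. Every class other than $C$ is thus partitioned into $\Delta$-orbits. On $C$ we have two facts.

**(A)** If $S\subseteq C$ is a cell and $\delta\in\Delta$, then $1_S-1_{\delta S}\in\mathcal K$.

Indeed, $B_T1_S$ counts neighbors in $S$, so it is $\Delta$-invariant. Also, $B_T$ commutes with left translations.

**(B)** If $\Delta$-orbits $O,O'\subseteq C$ meet a common cell, then $1_O-1_{O'}\in\mathcal K$.

Indeed, all vertices of $O\cup O'$ have equally many neighbors in any given $\Delta$-orbit $R\subseteq D_T$. Since $|O|=|O'|$ and $\Delta$ is transitive on $R$, double counting shows that each vertex of $R$ has equally many neighbors in $O$ and in $O'$.

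**The graph is always Tinhofer.** Its color classes are orbits, which handles $F=\emptyset$. If $F\ne\emptyset$, then $\mathcal P_F$ has a singleton cell. This forces $\Delta=1$: directly if the singleton lies outside $C$, and by (A) and Lemma 10 otherwise. By (B) and Lemma 10, all cells of $\mathcal P_F$ are then singletons.

**If $\varphi$ is satisfiable, $G$ is not Godsil.** Take $\psi$ from (E1). In (5), put $\psi_0=\psi_\omega=\psi$ and let all other $\psi_\iota$ be zero. We obtain

$$f(v,\kappa)=\psi(\kappa)\chi_0(v)+\psi(\kappa+\omega)\chi_\omega(v).$$

This function lies in $\mathcal K$ and takes only the values $\pm1$.

Split $C$ by the sign of $f$, and leave all other classes whole. Each vertex of $D_T$ has $|T|/2$ neighbors in each half of $C$, so the partition is equitable. A subgroup of $\Gamma$ with orbit $D$ is all of $\Gamma$, and is therefore transitive on $C$. So this is not an orbit partition.

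**If $\varphi$ is unsatisfiable, $G$ is Godsil.** Lemma 10 and (E2) give:

**(∗)** For $c>0$, no nonzero $f\in\mathcal K$ has all its Fourier coefficients, on all layers, in $\{0,\pm c\}$.

Let $\mathcal P$ and $\Delta$ be as above. We show that the cells in $C$ are the $\Delta$-orbits.

Put $\Delta_0=\{v:(v,0)\in\Delta\}$. Let $A$ be the group of characters trivial on $\Delta_0$, and let $h=|A|$. A $\Delta$-orbit meets each layer in the empty set or in one coset of $\Delta_0$. Moreover,

$$1_{v+\Delta_0}=\frac1h\sum_{\chi\in A}\chi(v)\,\chi.\tag{6}$$

Suppose distinct orbits $O,O'$ meet a common cell. By (B), the function $f=1_O-1_{O'}$ lies in $\mathcal K$, so it sums to zero on every layer. On each layer it is therefore zero or a difference of two coset indicators. By (6), its coefficients lie in $\{0,\pm2/h\}$, contrary to (∗). So every cell lies within an orbit.

Suppose next that a cell $S$ is a proper subset of an orbit $O$. Averaging (A) over $\Delta$ gives

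$$f=1_S-\theta1_O\in\mathcal K,\qquad \theta=|S|/|O|\in(0,1).$$

Consider a layer meeting $O$ in $v+\Delta_0$. On this layer, $f$ is nonzero exactly on $v+\Delta_0$, so $\eta f=\eta(v)f$ for all $\eta\in A$. Its Fourier support is thus a nonempty union of cosets of $A$, contained in $Z$.

We claim that the support is a single coset. Suppose it contains $\chi,\chi'$ from different cosets.

- If $h\ge2$, choose a nontrivial $\eta\in A$. Then $\chi,\chi\eta,\chi',\chi'\eta$ are distinct members of $Z$ with trivial product, contrary to (Z).
- If $h=1$, then $f^2=(1-2\theta)f+\theta(1-\theta)$ on the whole layer. By (Z), the coefficient of $\chi\chi'$ is $2\hat f(\chi)\hat f(\chi')\ne0$ on the left and zero on the right. This is again a contradiction.

Hence, on this layer, $f$ is a scalar multiple of $\chi\cdot1_{v+\Delta_0}$ for some character $\chi$. In particular, $|f|$ is constant on $v+\Delta_0$. Since $f$ sums to zero there, it takes both values $1-\theta$ and $-\theta$, so $\theta=1/2$.

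By (6), all coefficients of $f$, on every layer, now lie in $\{0,\pm1/(2h)\}$. This contradicts (∗).

Thus $\mathcal P$ is the orbit partition of $\Delta$, and $G$ is Godsil. ∎

## References

1. V. Arvind, J. Köbler, G. Rattan, O. Verbitsky. Graph isomorphism, color refinement, and compactness. *Computational Complexity* 26 (2017). arXiv:1502.01255.
2. S. Kiefer, P. Schweitzer, E. Selman. Graphs identified by logics with counting. MFCS 2015.
3. F. Fuhlbrück, J. Köbler, O. Verbitsky. Identifiability of graphs with small color classes by the Weisfeiler–Leman algorithm. *SIAM J. Discrete Math.* 35 (2021). arXiv:1907.02892.
4. M. Lichter, S. Raßmann, P. Schweitzer. Computational complexity of the Weisfeiler–Leman dimension. CSL 2025. arXiv:2402.11531.
5. S. Bhattacharjee, A. Panse, J. Sarma. A hierarchy of Tinhofer graphs: separations and membership testing. arXiv:2605.19702 (2026).
6. J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12 (1992).
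7. L. Hella. Logical hierarchies in PTIME. *Information and Computation* 129 (1996).
8. M. Furst, J. Hopcroft, E. Luks. Polynomial-time algorithms for permutation groups. FOCS 1980.
9. T. J. Schaefer. The complexity of satisfiability problems. STOC 1978.
10. G. Kuperberg, E. Samperton. Computational complexity and 3-manifolds and zombies. *Geometry & Topology* 22 (2018).
11. A. Dawar, D. Richerby. The power of counting logics on restricted classes of finite structures. CSL 2007.
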